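\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\ }
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}

\title{Obtaining global gauge theories from second-class systems\\
with the least number of Wess-Zumino variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A second-class system can be traded for a gauge theory by adding
Wess-Zumino (WZ) variables. The general conversion theorems give formal power
series, and the symplectic embedding formalism usually leaves some constraints
second class. Here the problem is solved exactly for finitely many bosonic
degrees of freedom. We ask for constraints that commute on the whole extended
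phase space, with complete gauge orbits that meet the original constraint
surface exactly once. They exist if and only if the symplectic normal bundle of
that surface is stably trivial. We also find the least number of canonical WZ
pairs, given that a WZ variable is shifted by the symmetry. Whenever the
lowest-order Batalin-Fradkin-Fradkina-Tyutin (BFFT) equation is solvable, one
pair is enough for any number of constraints. That equation also guarantees an
exact BFFT conversion for all values of the WZ variables, analytic if the data
are. Finally, we give polynomial models with ten constraints that need
arbitrarily many WZ pairs, and one for which no number is enough.
\end{abstract}

\keywords{gauge invariance, symplectic embedding, constrained systems}
\maketitle

\section{Introduction}

This work concerns the conversion of second-class constraints \cite{PD} into
first-class ones. Following Faddeev and Shatashvili \cite{FS}, one enlarges the
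phase space with WZ variables and looks for a gauge theory that returns the
original system in a suitable gauge. The Dirac bracket is then replaced by
canonical brackets.

A power series in the WZ variables does not establish this equivalence. The
series may diverge. Its sum may become singular along a gauge orbit, or have
additional zeros that describe unwanted states. An orbit may also return to the
gauge slice and produce Gribov copies. We will determine when all these defects
can be excluded, and how many WZ variables are needed to do so.

\head{The symplectic embedding.}
Abreu, Ananias Neto, Mendes, Neves and Oliveira \cite{AANMNO}, building on
\cite{ANO}, add terms $\Psi\dot\theta-G$ to a first-order Lagrangian. They fix
$\Psi$ and $G$ by requiring a prescribed vector $(\mu,1)$ to be a zero-mode of
the Faddeev-Jackiw matrix \cite{FJ} that generates no constraint. They treat
several Abelian and non-Abelian models and stress the small number of WZ fields
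required. The function $G$ is found order by order. As they point out, the
outcome is a mixed system, with constraints of both classes.

\head{The BFFT conversion.}
This method \cite{BF} introduces one WZ variable for each constraint. Batalin
and Tyutin proved the existence of an Abelian conversion as a formal series
\cite{BT}. The strongest global theorem known to us is that of Batalin,
Grigoriev and Lyakhovich \cite{BGL}. It covers any second-class surface in any
symplectic manifold. It is again formal in the WZ variables, which there belong
to a vector bundle and have nonconstant brackets. The later general schemes of
\cite{BL,Ly} also proceed by expansions. Closed expressions are known when
Darboux variables for the Dirac bracket are given \cite{KS}, and for special
families of constraints \cite{PT}.

\head{Gauge unfixing.}
Here no variables are added, and half of the constraints are read as gauge
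conditions \cite{GU}. The splitting is possible for holonomic systems, and near
any one point of a general constraint surface \cite{KFRF}. Weinstein's
neighborhood theorem \cite{We} gives it in a thin tube around the whole surface
if the symplectic normal bundle is trivial. In general the gauge orbits run out
of that tube. Passing from the tube to the entire phase space is the main task
of this paper.

\head{The paper.}
In section II we state the main result, Theorem 1, and prove the lower bound on
the number of WZ variables. Section III constructs an embedding that attains
it. In section IV we prove Theorem 2, an exact and global version of the
classical Batalin-Tyutin theorem. Section V extends both constructions to sigma
models. Section VI presents a rotor model in which the obstructions occur, and
section VII describes the limits of the results.

\section{The global embedding problem}

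We take $\{q,p\}=1$ and $\omega=dp\wedge dq$. The Hamiltonian vector field of a
function $F$ is $\nu_F=\{\,\cdot\,,F\}$, so $\iota(\nu_F)\omega=-dF$. Its flow
is $\varphi^t_F$. Everything is smooth unless stated otherwise.

Consider the Lagrangian
\be
L=a_i(z)\dot z^i-H(z)-\lambda^\alpha\chi_\alpha(z),\qquad \alpha=1,\dots,2k,
\label{L}
\ee
on a finite-dimensional symplectic manifold $M$, where locally
$\omega=d(a_idz^i)$. The Dirac matrix
$\Delta_{\alpha\beta}=\{\chi_\alpha,\chi_\beta\}$ is invertible on
$\Sigma=\{\chi=0\}$. Neither $M$ nor $\Sigma$ has to be compact. In this section
and the next, $\Sigma$ may be any symplectic submanifold of codimension $2k>0$
that is a closed subset of $M$.

The symplectic normal bundle $E$ is the $\omega$-orthogonal complement of
$T\Sigma$. For (\ref{L}) it has the real frame $\nu_{\chi_\alpha}$, with
\be
\omega(\nu_{\chi_\alpha},\nu_{\chi_\beta})=-\Delta_{\alpha\beta}.\label{gram}
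\ee
A compatible complex structure makes $E$ a complex bundle of rank $k$.
Symplectic bundles are isomorphic exactly when the corresponding complex bundles
are \cite{MS}. ``Trivial'' will always have this meaning, which is stronger than
having a real frame. We write $\CC^j$ for the trivial bundle of rank $j$, and
call $E$ stably trivial if $E\oplus\CC^j$ is trivial for some $j$.

Add $r$ canonical WZ pairs $(\theta_j,\gamma_j)$. The extended phase space is
$M_r=M\times\R^{2r}$, and $M$ and $\Sigma$ sit in it at $\theta=\gamma=0$. The
count of degrees of freedom requires $m=k+r$ first-class constraints.

A {\it global embedding} consists of functions $T_0,\dots,T_{m-1}$ and
$\tilde H$ on all of $M_r$ with the following properties.
\begin{enumerate}
\item[(G1)] $\{T_a,T_b\}=\{T_a,\tilde H\}=0$ everywhere.
\item[(G2)] The set $C=\{T=0\}$ satisfies $C\cap M=\Sigma$, and $\tilde H=H$ on
$\Sigma$.
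\item[(G3)] On $C$ the $dT_a$ are independent and their flows are complete. The
resulting map $\R^m\times\Sigma\to C$ is a diffeomorphism.
\end{enumerate}
The Lagrangian
\be
\tilde L=a_i\dot z^i+\gamma_j\dot\theta_j-\tilde H-\lambda^aT_a
\ee
is then invariant, up to a total derivative, under
$\delta F=\varepsilon^a(t)\{F,T_a\}$, $\delta\lambda^a=\dot\varepsilon^a$. It has
no second-class constraints. Every gauge orbit meets $\Sigma$ once, and the
reduced system is exactly $(\Sigma,\omega,H)$.

A {\it first-order embedding} is much less. It consists of $m$ functions $T_a$,
defined near $\Sigma$ in $M_r$, such that at the points of $\Sigma$ the $T_a$ and
$\{T_a,T_b\}$ vanish and the $dT_a$ are independent. Any set of independent
first-class constraints having $\Sigma$ as a gauge slice is an example, whether
it is Abelian or not.

In the symplectic embedding formalism the zero-mode has a nonzero WZ component.
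We express this by the following condition.
\begin{enumerate}
\item[(W)] At each point of $\Sigma$, $\{\theta_r,T_a\}\neq0$ for some $a$.
\end{enumerate}
Every BFFT conversion with canonical WZ pairs satisfies it too.

\head{Theorem 1.}{\it For each $r\ge1$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] $E\oplus\CC^{r-1}$ is trivial.
\item[(b)] There is a first-order embedding with $r$ pairs satisfying (W).
\item[(c)] There is a global embedding with $r$ pairs satisfying (W).
\end{enumerate}
Even without (W), a first-order embedding with $r\ge0$ pairs forces
$E\oplus\CC^r$ to be trivial.}

\bigskip
Thus a global embedding exists if and only if $E$ is stably trivial. Under (W)
the least number of pairs is
\be
r_{\min}=1+\min\{\,j\ge0:\ E\oplus\CC^j\ \mbox{is trivial}\,\}.\label{rmin}
\ee
Dropping (W) can save at most one pair.

If $E$ is trivial, a single pair converts all $2k$ constraints. This is the case
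whenever $\Sigma$ is contractible, and whenever the lowest-order BFFT equation
can be solved (section IV). That pair cannot always be removed. For $\Sigma$ a
factor in a product $M$ of two symplectic tori, $E$ is trivial, but $r=0$ would
make $C$ compact and contradict (G3).

\head{The lower bound.}
Clearly (c) implies (b). Take any first-order embedding. Since the $T_a$ vanish
on $\Sigma$, the vectors $\nu_{T_a}$ lie in the normal bundle $E\oplus\CC^r$ of
$\Sigma$ in $M_r$. They are independent and mutually $\omega$-orthogonal, so they
span a Lagrangian subbundle. A real basis of a Lagrangian subspace is a complex
basis of the whole space. Hence the $\nu_{T_a}$ trivialize $E\oplus\CC^r$, which
proves the last assertion of the theorem.

The section $\nu_{\theta_r}$ spans the last summand $\CC$. Under (W) it never
lies in the Lagrangian subbundle. Therefore
$(1-t)\nu_{\theta_r}+t\nu_{T_0}$ has no zeros for $0\le t\le1$. Homotopic
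nowhere-vanishing sections have isomorphic quotient bundles, so
\be
E\oplus\CC^{r-1}\cong(E\oplus\CC^r)/\CC\nu_{\theta_r}
\cong(E\oplus\CC^r)/\CC\nu_{T_0}\cong\CC^{m-1}.
\ee
This proves that (b) implies (a).

\section{The embedding with the least number of WZ variables}

We now prove that (a) implies (c). Each gauge orbit will stay inside a thin tube
around $\Sigma$, and will reach infinity only through the last WZ pair. Two
lemmas are needed.

\head{A change of scale.}
If $\Sigma$ is not compact, the width of the tube varies from point to point. On
any Riemannian manifold $S$, given a positive continuous function $\delta$, there
is a function $\epsilon>0$ such that
\be
\epsilon+|d\epsilon|<\delta,\qquad
\{\epsilon\ge c\}\ \mbox{is compact for every } c>0.\label{small}
\ee
Take $\epsilon=\sum c_i\psi_i$, where $\psi_i$ is a locally finite partition of
unity with compact supports and the constants $c_i>0$ decrease fast enough.

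Let $S$ be symplectic and put $h=\epsilon^2$. The flow of $h$ is complete,
because its level sets are compact. On $\R^{2m}$ put
$A=\frac12(p\cdot dq-q\cdot dp)$ and $\omega_0=dA$. Let $D\subset\R^{2m}$ be open
and convex, let $v_*\in D$, and let $A'$ be another primitive of $\omega_0$ on
$D$. Write $A-A'=d\sigma$ with $\sigma(v_*)=0$.

\head{Lemma 1.}{\it The formulas
\be
v=u/\epsilon(x),\qquad \tilde x=\varphi_h^{\sigma(v)}(x)
\ee
define a diffeomorphism from $\{(x,u)\in S\times\R^{2m}:u/\epsilon(x)\in D\}$
onto $S\times D$. It satisfies $h(\tilde x)=h(x)$ and
\be
\omega(x)+\omega_0(u)=\omega(\tilde x)+d\big(h\,A'(v)\big).\label{scale}
\ee}

\noindent{\it Proof.} The flow preserves $h$, and the inverse map is
$x=\varphi_h^{-\sigma(v)}(\tilde x)$, $u=\epsilon(\tilde x)v$. For
$\Gamma(x,t)=\varphi_h^t(x)$, the relation $\iota(\nu_h)\omega=-dh$ gives the
standard suspension identity
\be
\Gamma^*\omega=\omega+dh\wedge dt.\label{susp}
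\ee
Thus $\omega(\tilde x)=\omega(x)+dh\wedge d\sigma$. Also $A(u)=hA(v)$, so
$\omega_0(u)=dh\wedge d\sigma+d(hA')$. $\Box$

\head{A model on a half-space.}
Write $v=(q,p)$ with $q=(q_0,q')$ and $p=(p_0,p')$. Let $D=\{p_0<0\}$, and let
$v_*$ be the point $q=0$, $p_0=-1$, $p'=0$. Put
\be
B=\{(y_0,y')\in\R^m:\ y_0\ge-1,\ |y'|\le1\}.
\ee

\head{Lemma 2.}{\it There is a symplectic embedding
$(\Theta,\Pi):D\to\R^{2m}$ with these properties.
\begin{enumerate}
\item[(i)] The set $\Pi=0$ is given by $p_0=|q|^2-1$, $p'=2q_0q'$, $|q|<1$. The
map $\Theta$ sends it diffeomorphically onto $\R^m$.
\item[(ii)] At $v_*$ one has $\Theta=\Pi=0$ and $d\Pi=dp$.
\item[(iii)] If $\Pi(v)\in B$, then $|(q',p')|<4$.
\end{enumerate}}

\noindent{\it Proof.} Subtracting the gradient of
$q_0^3/3+q_0|q'|^2-q_0$ from $p$ gives the canonical coordinates
\be
Q=q,\qquad P_0=p_0+1-|q|^2,\qquad P'=p'-2q_0q'.
\ee
The plane $P=0$ meets $D$ in the ball $|Q|<1$. We stretch this ball over the
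whole plane by the time-one map of an incomplete Hamiltonian flow. This device
is the symplectic excision of Karshon and Tang \cite{KT}; see also \cite{TS}.

Choose a function $0\le\beta\le1$ that equals one near $0$ and vanishes on
$[1,\infty)$. Set
\be
K=\tfrac12|Q|^2\,(Q\cdot P)\;\beta\big((1+|Q|^2)^4|P|^2\big).
\ee
The plane $P=0$ is invariant under the flow of $K$. On it
$\dot Q=\frac12|Q|^2Q$, with solution $Q(t)=Q(0)/\sqrt{1-t|Q(0)|^2}$. The
time-one map therefore sends the unit ball onto $\R^m$.

We claim that every trajectory with $P\ne0$ is bounded. Where the factor $\beta$
vanishes, its derivative vanishes too, so such points are stationary. Along any
other trajectory $|P|<(1+|Q|^2)^{-2}$, and hence
\be
|K|\le\frac{|Q|^3}{2(1+|Q|^2)^2},\qquad
|Q\wedge P|\le\frac{|Q|}{(1+|Q|^2)^2}.
\ee
Both left-hand sides are conserved, the second by rotational invariance. Both
right-hand sides tend to zero as $|Q|\to\infty$. The trajectory is thus bounded
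unless $Q\cdot P=0$ and $Q\wedge P=0$. In that case $Q=0$, where $dK=0$. This
proves the claim.

It follows that $(\Theta,\Pi)=\varphi^1_K(Q,P)$ is defined on all of $D$, and
that $\Pi=0$ exactly when $P=0$. This gives (i). Since $K$ vanishes to fourth
order at $Q=P=0$, we get (ii).

Suppose that $\Pi\in B$. If $|P|\ge1$ the point is stationary, so $P=\Pi\in B$.
If $|P|<1$, then $P\in B$ as well. In both cases
\be
|q|^2=p_0+1-P_0<2,\qquad |p'|\le|P'|+|q|^2<3.
\ee
Hence $|q'|^2+|p'|^2<11$, which proves (iii). $\Box$

\head{The tube.}
Assume (a) and put $N=M_{r-1}$. The normal bundle of $\Sigma$ in $N$ is trivial,
of rank $m-1$. Weinstein's theorem \cite{We} states that a neighborhood of a
symplectic submanifold is determined, up to a symplectomorphism fixing the
submanifold, by the induced form and the symplectic normal bundle. We can
therefore identify a neighborhood $U$ of $\Sigma$ in $N$ with a neighborhood of
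$u'=0$ in the product $\Sigma\times\R^{2m-2}$, whose points we denote by
$(x,u')$.

Choose $\epsilon$ on $\Sigma$ as in (\ref{small}), and put
$U_c=\{|u'|\le c\,\epsilon(x)\}$. We take $\epsilon$ so small that
$U_5\subset U$, and that each point $(x,u')$ of $U_5$ is within distance one of
$x$ in a complete metric on $N$. Then $U_4$ and $U_5$ are closed in $N$. Indeed,
the base points of a convergent sequence are bounded, so they have a subsequence
converging in $\Sigma$.

Add one canonical pair $(\xi,\zeta)$, restricted for the moment to $\zeta<0$.
Together with $u'$ it forms a vector $u\in\R^{2m}$. Apply Lemma 1 with
$S=\Sigma$ and $A'=-\Theta\cdot d\Pi$, so that
$(q_0,p_0)=(\xi,\zeta)/\epsilon$ and $(q',p')=u'/\epsilon$. By (\ref{scale}) the
symplectic form on $U\times\{\zeta<0\}$ is
\be
\omega(\tilde x)+d\Pi_a\wedge d(h\Theta_a).\label{normal}
\ee
The functions $(\tilde x,h\Theta,\Pi)$ determine the point, because
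$h=h(\tilde x)$. They are thus coordinates. In them the $\Pi_a$ commute with each
other and with $\tilde x$, and they generate translations of $h\Theta$.

\head{The constraints and the Hamiltonian.}
We must extend the $\Pi_a$ beyond the tube without creating new zeros. Let
$e=(1,0,\dots,0)\in\R^m$. Choose a function $0\le b\le1$ on $\R^m$ that vanishes
outside $B$ and equals one near the ray $\{te:t\ge0\}$. Define
\be
T=b(\Pi)\,\Pi-\big(1-b(\Pi)\big)\,e,\qquad
\tilde H=b(\Pi)\,H(\tilde x).\label{TH}
\ee
By Lemma 2(iii), $T=-e$ and $\tilde H=0$ outside the closed set
$U_4\times\{\zeta<0\}$. These constant values extend them smoothly to all of
$N\times\{\zeta<0\}$. By (\ref{normal}), property (G1) holds everywhere.

If $T=0$, then $b>0$ and $\Pi=(1-b)e/b$. This point lies on the ray, so $b=1$ and
$\Pi=0$. Conversely, $T=\Pi$ near $\Pi=0$. By Lemma 2(i) and (iii), the zero set
is the whole of
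\be
C=\{\tilde x\in\Sigma,\ h\Theta\in\R^m,\ \Pi=0\}.
\ee
On it the $T_a$ are independent and act by translations of $h\Theta$. The set
$\Theta=0$ in $C$, where $v=v_*$ and $\tilde x=x$, is a global slice.

\head{The last WZ pair.}
It remains to turn the half-plane $\zeta<0$ into a full plane. Choose a function
$s$ on $N$ with compact sublevel sets such that $e^{-s}=\epsilon(x)$ on $U_4$.
For instance, take $s=-\kappa\log\epsilon+(1-\kappa)s_0$. Here $s_0$ has compact
sublevel sets, and $0\le\kappa\le1$ equals one on $U_4$ and is supported in
$U_5$. The flow of $s$ is complete.

Writing $(\theta,\gamma)$ for the last WZ pair, define
\be
(z,\theta,\gamma)\longmapsto
\big(\varphi_s^{-\theta}(z),\ \xi=\theta\,e^{\gamma+s(z)},\
\zeta=-e^{-\gamma-s(z)}\big).\label{plane}
\ee
This is a diffeomorphism from $M_r=N\times\R^2$ onto $N\times\{\zeta<0\}$: one
recovers first $\theta=-\xi\zeta$, then $z$, then $\gamma$. By (\ref{susp}), it
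pulls the symplectic form back to
\be
\omega_N-ds\wedge d\theta+d(\gamma+s)\wedge d\theta
=\omega_N+d\gamma\wedge d\theta.
\ee
We use it to carry (\ref{TH}) to $M_r$.

At $\theta=\gamma=0$ and $z\in U_4$ we have $q_0=0$ and $p_0=-1$. By Lemma 2(i),
such a point lies on $C$ exactly when $q'=p'=0$, that is, when $z\in\Sigma$. So
the slice found above is the original surface $\Sigma$, and (G2) and (G3) hold.
Finally, on $\Sigma$ we have $\xi=0$ and $\zeta=-\epsilon$, and Lemma 2(ii) gives
\be
\{\theta,T_a\}=\epsilon\,\frac{\partial T_a}{\partial\zeta}=\delta_{a0}.
\ee
Along $\Sigma$ the zero-mode $\nu_{T_0}$ has $\theta$-component one, as in
\cite{AANMNO}. This is (W), and Theorem 1 is proved.

\section{The BFFT conversion for all values of the WZ variables}

The BFFT method uses $k$ pairs, collected in a vector $\phi$ with constant
brackets $\{\phi^\alpha,\phi^\beta\}=J^{\alpha\beta}$. In return it extends every
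function on $M$, and keeps the given constraints as the leading terms of
$\tilde\chi=\chi+X\phi+O(\phi^2)$. At lowest order, involution reads
\be
\Delta+XJX^T=0.\label{BFT}
\ee
By (\ref{gram}), a solution on $\Sigma$ amounts to a frame of $E$ in which
$\omega$ has the constant matrix $J$. So one exists exactly when $E$ is trivial.
It then extends to a tubular neighborhood of $\Sigma$, by homotopy invariance of
bundles.

As is usual in this method, we assume that $\Delta$ is invertible on all of $M$,
after replacing $M$ by an open subset if necessary. We denote the Dirac bracket
by $\{\,,\}_D$.

\head{Theorem 2.}{\it Let $X$ solve (\ref{BFT}) on $M$. There is a map
$\rho:M\times\R^{2k}\to M$ such that the functions $\tilde F=F\circ\rho$ satisfy
\be
\tilde F|_{\phi=0}=F,\qquad
\{\tilde F,\tilde G\}=\{F,G\}_D\circ\rho,\qquad
\tilde\chi=\chi+X\phi+O(\phi^2).\label{tilde}
\ee
In particular
$\{\tilde\chi_\alpha,\tilde\chi_\beta\}=\{\tilde\chi_\alpha,\tilde H\}=0$
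everywhere. The map $\rho$ is a trivial fibration with fiber $\R^{2k}$. Its
fibers are the orbits generated by the $\tilde\chi_\alpha$, and each meets
$\phi=0$ exactly once, transversally. If $M$, $\omega$, $\chi$ and $X$ are real
analytic, $\rho$ can be chosen real analytic.}

\bigskip
In the analytic case, the BFFT recursion therefore has a solution that converges
near $\phi=0$ and continues without singularities to all real $\phi$. The proof
has three steps.

\head{Small values of the WZ variables.}
This step combines known arguments. Put the constraints in the kinetic term, as
$\chi_\alpha\dot\eta^\alpha$ \cite{FJ}. The resulting two-form on
$M\times\R^{2k}$ is $\Omega=\omega+d\chi_\alpha\wedge d\eta^\alpha$. For $Y$
tangent to $M$,
\be
\iota(Y+c\cdot\partial_\eta)\Omega
=\iota(Y)\omega-c\cdot d\chi+d\chi(Y)\cdot d\eta.\label{contr}
\ee
This vanishes only if $Y=-c\cdot\nu_\chi$ and $\Delta c=0$. Hence $\Omega$ is
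symplectic. For $F$ on $M$, write $\nu_F=\nu_F^D+c\cdot\nu_\chi$ with
$\nu^D_F=\{\,\cdot\,,F\}_D$. By (\ref{contr}), the Hamiltonian vector field of
$F$ for $\Omega$ is $\nu_F^D+c\cdot\partial_\eta$. So the $\Omega$-bracket of two
functions on $M$ is their Dirac bracket.

Near $\phi=0$ define
\be
\Lambda_0(z,\phi)=\big(\varphi^1_{-c\cdot\chi}(z),\,c\big),\qquad
c=-\Delta^{-1}(z)X(z)\phi,
\ee
with $c$ held fixed during the flow. At $\phi=0$ its differential is the identity
on $TM$, and it sends the $\phi$ directions to the vectors
$n(c)=c\cdot(\partial_\eta-\nu_\chi)$. By (\ref{contr}) these are
$\Omega$-orthogonal to $TM$. Using (\ref{BFT}) we find
\be
\Omega\big(n(c),n(c')\big)=c^T\Delta c'=\phi^TJ^{-1}\phi'
=\omega_0(\phi,\phi'),\qquad d\chi\big(n(c)\big)=X\phi.
\ee
Thus $\Omega_0=\omega+\omega_0$ and $\Omega_1=\Lambda_0^*\Omega$ agree at every
point of $\phi=0$.

Now use Moser's argument \cite{We,MS}. Radial integration in $\phi$ gives
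$\Omega_1-\Omega_0=d\mu$ with $\mu=O(\phi^2)$. Define $Y_t$ by
\be
\iota(Y_t)\big((1-t)\Omega_0+t\Omega_1\big)=-\mu.
\ee
Its time-one map $\Lambda_1$ exists near $\phi=0$, equals the identity up to
$O(\phi^2)$, and obeys $\Lambda_1^*\Omega_1=\Omega_0$. Let $\rho_0$ be the
$M$-component of $\Lambda_0\circ\Lambda_1$. It satisfies (\ref{tilde}) on a
neighborhood $V$ of $\phi=0$.

\head{All values of the WZ variables.}
Poisson brackets are preserved by any local symplectomorphism, injective or not.
We use the familiar immersion that flattens a plane into a strip and winds the
strip around a punctured disc. On each WZ pair put
\be
g(\theta,\gamma)=(R\sin t,\ R\cos t-1),\qquad
R=\sqrt{1+\tanh2\gamma},\qquad t=\theta\cosh^2 2\gamma.
\ee
The area form pulls back to $R\,dR\wedge dt=d\gamma\wedge d\theta$. We obtain an
analytic symplectic immersion $g:\R^{2k}\to\R^{2k}$ with $g(v)=v+O(v^2)$ and
$|g|\le3\sqrt k$.

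Apply Lemma 1 with $S=M$, $D=\R^{2k}$, $v_*=0$ and $A'=g^*A$. It gives global
coordinates $(\tilde z,v)$ on $M\times\R^{2k}$. Equation (\ref{scale}) says that
\be
\Lambda(z,\phi)=\big(\tilde z,\ \epsilon(\tilde z)\,g(v)\big)
\ee
preserves $\omega+\omega_0$. Since $\sigma$ and $d\sigma$ vanish at $v=0$, this
map is the identity up to $O(\phi^2)$. For $\epsilon$ small its image lies in
$V$. Then $\rho=\rho_0\circ\Lambda$ is defined everywhere and satisfies
(\ref{tilde}).

\head{Absence of Gribov copies.}
For $|w|\le3\sqrt k$ consider the map $\rho_w(z)=\rho_0(z,\epsilon(z)w)$ of $M$
to itself. Its value and derivative at $z$ depend continuously on $z$,
$\epsilon(z)w$ and $d\epsilon(z)\,w$. They reduce to those of the identity when
the last two quantities vanish. By a suitable choice of $\delta$ in
(\ref{small}), all the $\rho_w$ therefore lie in any prescribed neighborhood of
the identity in the strong $C^1$ topology. Diffeomorphisms form an open set in
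that topology \cite{Hi}, so we may assume that every $\rho_w$ is one.

In the coordinates $(\tilde z,v)$ we have $\rho=\rho_{g(v)}(\tilde z)$. Hence
\be
(\rho,v):M\times\R^{2k}\longrightarrow M\times\R^{2k}
\ee
is a diffeomorphism. Each fiber of $\rho$ is a copy of $\R^{2k}$, and it crosses
$\phi=0$, which is $v=0$, once and transversally. The $2k$ vector fields
$\nu_{\tilde\chi_\alpha}$ are independent. They are tangent to the fibers because
$\{F,\chi_\alpha\}_D=0$. Since the fibers are connected, each is a single orbit.

With analytic data, every operation above preserves analyticity, provided that
$\epsilon$ is analytic. This can be arranged, because analytic functions are
dense in the strong $C^1$ topology \cite{Hi}. Theorem 2 is proved.

\head{A limit on further improvement.}
In Theorem 2 one cannot also demand that the flows of the $\tilde\chi_\alpha$ be
complete everywhere. Let $M$ be the open unit disc and $\chi=(q,p)$. Complete
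flows would give a transitive action of $\R^2$ on each fiber, which is free
because the fiber is simply connected. By (\ref{susp}), the map
$(z,\eta)\mapsto\varphi^1_{\eta\cdot\tilde\chi}(z,0)$ would then be a
symplectomorphism from $(M\times\R^2,\Omega)$ onto the standard cylinder
$M\times\R^2$. But
\be
\Omega=dq\wedge d\eta^1+dp\wedge d(\eta^2+q)
\ee
makes the first space a copy of $T^*M\cong\R^4$. Gromov's nonsqueezing theorem
\cite{Gr} forbids a symplectic embedding of any ball of radius greater than one
into that cylinder.

\section{Nonlinear sigma models}

Both constructions extend to fields $z(\vec x)$ with values in $M$, provided that
the brackets and the constraints contain no spatial derivatives. The $O(N)$ model
treated in \cite{AANMNO} is of this kind. We take space to be compact, and allow
the Hamiltonian density ${\cal H}$ to contain derivatives. Since
\be
\{F(z(\vec x)),G(z(\vec y))\}=\{F,G\}(z(\vec x))\,\delta(\vec x-\vec y),
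\ee
the converted constraints can be imposed point by point, and they commute. The
gauge transformations also act point by point. They leave $\Pi$ and $\tilde x$,
or $\rho$, unchanged, and hence their spatial derivatives as well. The densities
\be
b(\Pi)\,{\cal H}(\tilde x,\partial\tilde x,\dots)\qquad\mbox{and}\qquad
{\cal H}(\rho,\partial\rho,\dots)
\ee
are therefore local and gauge invariant in the two respective constructions. In
the first, a field obeying the constraints is a map into
$C\cong\R^m\times\Sigma$. It is gauge equivalent to exactly one map into
$\Sigma$. So if $E$ is trivial, one WZ field and its momentum suffice for any
number of constraints, in every topological sector.

\section{An octonionic rotor model}

We now show that the conditions in Theorem 1 matter even for polynomial
constraints in a flat phase space. Couple an $O(n)$ rotor $q\in\R^n$ to an
octonion $y\in\mathbb O=\R^8$ through
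\be
L=\tfrac12\dot q^2-\tfrac12\lambda(q^2-1)
+\tfrac12\langle f(q)\,y,\dot y\rangle-{\cal V}(q,y).\label{rotor}
\ee
Here $f$ is a polynomial with values in the imaginary octonions $\R^7$, with no
zeros on the unit sphere. Left multiplication by $f$ is an antisymmetric matrix
$I_f$ with $I_f^2=-|f|^2$.

Let $p$ and $w$ be the momenta of $q$ and $y$, and treat $\lambda$ as a
multiplier. The Dirac algorithm gives ten constraints on $M=\R^{2n+16}$,
\be
\chi_1=\tfrac12(q^2-1),\qquad \chi_2=q\cdot p,\qquad \psi=w-\tfrac12I_f\,y.
\ee
Their brackets are
\be
\{\chi_1,\chi_2\}=q^2,\qquad \{\chi_1,\psi_A\}=0,\qquad
\{\psi_A,\psi_B\}=-(I_f)_{AB},
\ee
while $\{\chi_2,\psi_A\}$ is linear in $y$. Thus $\det\Delta=|f|^8\neq0$ on
$\Sigma$, and $k=5$.

The surface $\Sigma\cong T^*S^{n-1}\times\R^8$ deformation retracts onto the
sphere $p=y=0$. It is enough to compute $E$ there, where $\Delta$ is block
diagonal. The block of $\chi_1,\chi_2$ gives a trivial line. Put
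$\hat f=f/|f|:S^{n-1}\to S^6$. The matrix $I_f$ preserves the plane spanned by
$1$ and $\hat f$, which gives a second trivial line. It also preserves the
orthogonal complement $T_{\hat f}S^6$. Consequently
\be
E\cong\CC^2\oplus\hat f^*\tau,\label{E}
\ee
where $\tau$ is $TS^6$ with the octonionic almost complex structure, up to
conjugation. Its top Chern class is its Euler class, so $c_3(\tau)=\pm2$ in
$H^6(S^6;\mathbb Z)=\mathbb Z$.

\head{A model with no embedding.}
Take $n=7$ and $f(q)=q$. Then $c_3(E\oplus\CC^r)=\pm2$ for every $r$. By Theorem
1 there is no first-order embedding with any number of canonical WZ pairs.
Reducible or patchwise defined constraints do not help. A first-class surface
with slice $\Sigma$ gives a Lagrangian subbundle of $E\oplus\CC^r$. This bundle
would then be isomorphic to its conjugate, forcing $2c_3=0$. In particular,
global gauge unfixing fails. There is no conflict with \cite{BGL}, where the WZ
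brackets are not canonical.

\head{Models that need many WZ variables.}
Let $\ell$ be an odd prime and $n=2\ell+4$. There is a map
$\alpha_1:S^{2\ell+3}\to S^6$ whose mapping cone
$Z=S^6\cup_{\alpha_1}e^{2\ell+4}$ has a nonzero Steenrod power
\be
{\cal P}^1:H^6(Z;\mathbb Z_\ell)\longrightarrow H^{2\ell+4}(Z;\mathbb Z_\ell)
\ee
\cite{To}. By polynomial approximation we can choose $f$ with $\hat f$ homotopic
to $\alpha_1$. We claim that, for $d\ge3$,
\be
\hat f^*\tau\oplus\CC^{d-3}\ \mbox{is trivial}\iff d\ge\ell+2.\label{claim}
\ee
The proof follows the method of Borel and Serre \cite{BS}. Stably trivial
bundles that need many trivial summands go back to Swan \cite{Sw}.

Bundles of rank $d$ on $S^{2\ell+3}$ are classified by $\pi_{2\ell+2}(U(d))$. For
$d\ge\ell+2$ this group is stable, and it vanishes by Bott periodicity
\cite{Bo}.

Suppose instead that $d\le\ell+1$ and the bundle is trivial. Then
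$\tau\oplus\CC^{d-3}$ extends to a bundle of rank $d$ on $Z$. Its class $c_3$
generates $H^6(Z;\mathbb Z_\ell)$, since $\ell$ is odd. So
${\cal P}^1c_3\neq0$. On the other hand,
$H^*(BU(d);\mathbb Z_\ell)=\mathbb Z_\ell[c_1,\dots,c_d]$. The class
${\cal P}^1c_3$ has degree $2\ell+4>2d$, so it is a sum of products of at least
two Chern classes. All such products vanish on $Z$, whose cells of positive
dimension have dimensions $6$ and $2\ell+4\neq12$. This contradiction proves
(\ref{claim}).

By (\ref{E}), the bundle $E\oplus\CC^{r-1}$ is the one in (\ref{claim}) with
$d=r+4$. Equation (\ref{rmin}) gives
\be
r_{\min}=\ell-2.
\ee
With ten constraints, the least number of WZ pairs can thus be finite and
arbitrarily large. Even without (W), at least $\ell-3$ pairs are necessary. For
$\ell\ge11$ this exceeds the five pairs that the BFFT rule assigns.

\section{Final Discussions}

The symplectic embedding of \cite{AANMNO} produces gauge invariance with few WZ
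variables, but in general keeps second-class constraints. The theorems of
\cite{BT,BGL} remove all of them, but only formally and with at least one WZ
variable per constraint. Theorem 1 removes all of them exactly, on the whole
extended phase space, and with the least number of WZ pairs compatible with (W).
Theorem 2 shows that the lowest-order equation is the only obstruction to an
exact BFFT conversion without Gribov copies. The rule of one WZ variable per
constraint can err in either direction: one pair suffices when $E$ is trivial,
while the models (\ref{rotor}) can require arbitrarily many.

The results are classical. The constructions involve choices, such as $\epsilon$
and the cutoff functions, and we have not required them to respect rigid
symmetries. They do not cover constraints with spatial derivatives, such as those
of the Proca model. The impossibility statements concern canonical WZ pairs and
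embeddings in which $\Sigma$ is a global gauge slice. Finally, if (W) is dropped,
we have determined the least number of pairs in a global embedding only to within
one.

\end{document}
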